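\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\title{The Optimal Paper Band for Almost Every Two-Bridge Knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \newline}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}

\begin{document}
\maketitle

\begin{abstract}
We prove that a smooth paper cylinder or Moebius band tied in the $(2,q)$
torus knot has aspect ratio greater than $4\sqrt 3$ once $q$ is large,
and that this bound is sharp. The same holds for almost every two-bridge
knot. These appear to be the first nontrivial knots whose optimal aspect
ratio is known exactly. We also show that a paper band of aspect ratio at
most $4\sqrt 3-\epsilon$ can only tie a knot of bounded genus.
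\end{abstract}

\section{Introduction}

\subsection{Context}

This paper finds the exact amount of paper needed to tie each knot in an
infinite family.

Schwartz [{\bf S}] proved that an embedded paper Moebius band has aspect
ratio greater than $\sqrt 3$, as conjectured by Halpern and Weaver
[{\bf HW}]. Montgomery and Schwartz [{\bf MS}] proved that a twisted
paper cylinder has aspect ratio greater than $2$. Both bounds are sharp,
and in both cases the optimal band has an unknotted midline. The question
for knots goes back to Kauffman [{\bf K}], who posed it for ribbons folded
flat. In that form it is called the {\it ribbonlength problem}. See
[{\bf D}] for a survey. Here is the recent work closest to ours.
\begin{itemize}
\item Hennessey [{\bf H}] used accordion folds to put any number of
twists into a band of bounded aspect ratio.
\item Denne and Patterson [{\bf DP}] adapted this idea to knots. They tie
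every $(2,q)$ torus knot with ribbonlength at most $13.86$.
\item Yoo [{\bf Y}] ties the trefoil with ribbonlength $3\sqrt 3$. He also
makes the Hopf link from two optimal Moebius bands, and invokes [{\bf S}]
for the matching lower bound.
\end{itemize}
For knots, these are all upper bounds. As far as we know, the optimal
value has not been found for any nontrivial knot.

\subsection{The Aspect Ratio Bound}

A {\it paper band of aspect ratio $\lambda$} is a smooth isometric
embedding into $\R^3$ of the flat cylinder or Moebius band made from a
$\lambda\times 1$ rectangle by gluing the sides of length $1$. Its
{\it knot type} is that of its midline. Let $\lambda(K)$ be the infimal
aspect ratio of a paper band of type $K$. The band may have one side or
two, and any number of twists.

A two-bridge knot has a standard alternating diagram, whose twist regions
correspond to the entries of a positive continued fraction. We call a
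twist region {\it parallel} if its two strands run in the same direction.
The diagram of the torus knot $T(2,q)$ is a single parallel region with
$q$ crossings.

\begin{theorem}
\label{one}
There is a constant $q_0$ with the following property. If the standard
diagram of a two-bridge knot $K$ has a parallel twist region with at least
$q_0$ crossings, then every paper band of type $K$ has aspect ratio
greater than $4\sqrt 3$.
\end{theorem}

The bound is sharp. This is the easy direction, and the construction is a
variant of Hennessey's accordion.

\begin{theorem}
\label{two}
Every two-bridge knot $K$ has $\lambda(K)\le 4\sqrt 3$.
\end{theorem}

\begin{corollary}
\label{cor}
We have $\lambda(T(2,q))=4\sqrt 3$ for all odd $q\ge q_0$. Among the
two-bridge knots with $N$ crossings, the proportion having
$\lambda(K)=4\sqrt 3$ tends to $1$ as $N\to\infty$.
\end{corollary}

Our proof uses compactness and gives no value for $q_0$. It does not
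settle the trefoil.

The bands in Theorem \ref{two} come from flat foldings, so $4\sqrt 3$ is
also an upper bound for ribbonlength. The Approximation Lemma of
[{\bf DP}] says that every folded ribbon knot is a limit of paper bands of
the same knot type, with converging aspect ratios. Granting that lemma,
the knots in Theorem \ref{one} have ribbonlength exactly $4\sqrt 3$. Its
proof is only outlined in [{\bf DP}], and we make no other use of it.

\subsection{Limiting Behavior}

The number $4\sqrt 3$ is a threshold for all knots.

\begin{theorem}
\label{three}
Let $\Omega_n$ be paper bands of aspect ratio $\lambda_n$ whose knot types
have genus tending to $\infty$. Then $\limin\!f\,\lambda_n\ge 4\sqrt 3$.
If $\lambda_n\to 4\sqrt 3$ then, up to isometries and on a subsequence,
the $\Omega_n$ are cylinders and converge uniformly. The limit consists of
four $\sqrt 3\times 1$ rectangles, each having a diagonal that maps
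isometrically onto one and the same segment of length $2$.
\end{theorem}

Here is the idea. Large genus forces two pieces of the band to slide
lengthwise through a common point, in the same direction. The two slides
and the two return trips cost $\sqrt 3$ each. This gives $4\sqrt 3$ only
in the limit, and near the limit one could hope to save paper by letting
the slides go slightly out of line. We prove Theorem \ref{one} by showing
that a long twist region holds them in line.

The length estimate in \S\ref{pass} is in the spirit of [{\bf S}] and
[{\bf MS}]. The topological ideas we borrow are normal position, as in
the work of Kneser and Haken, and Nielsen's classes of coincidence points.

\subsection{Organization}

In \S 2 we prove Theorem \ref{three}. In \S 3 we show that a
counterexample to Theorem \ref{one} would have many crossings of a special
kind. In \S 4 we use these to prove Theorem \ref{one}. In \S 5 we prove
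Theorem \ref{two} and Corollary \ref{cor}.

\section{Proof of Theorem \ref{three}}

\subsection{Bends and Limits}

A {\it bend} is a line segment that cuts across a paper band and has its
ends on the boundary. Every paper band has a continuous partition into
bends; see [{\bf MS}, Lemma 2.1] and [{\bf S}, \S 2.1]. We fix one.

Unroll the domain to the strip $\R\times[0,1]$. The preimage of a bend,
called a {\it prebend}, joins some $(a,0)$ to some $(b,1)$. Let $x$ and
$y$ be the images of these points, and call $t=b-a$ the {\it slope}. The
bend has length $\sqrt{1+t^2}$. We parametrize the bends by $(a+b)/2$.
Since $a$ and $b$ increase, $a,b,x,y$ are $2$-Lipschitz in this parameter.
A {\it stretch} is the union of the bends over a parameter interval.

Let $\Omega_n$ be a sequence of bands with bounded aspect ratios. Here and
below, ``bounded'' means bounded independently of $n$. The slopes are
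bounded, because no bend is longer than the diameter of its band. After
translating and passing to a subsequence, we get uniform convergence to a
{\it limit band}. This is a $1$-Lipschitz map of a flat band, possibly of
length $0$, which is isometric on each member of a continuous family of
prebends. The map need not be injective, and the prebends may share
endpoints.

\subsection{Double Passes}
\label{pass}

A {\it double pass} of a limit band consists of a point $p$ on a line
$\ell$ and four bends $A_1,B_1,A_2,B_2$, in cyclic order, such that
\begin{itemize}
\item the stretch from $A_i$ to $B_i$ lies in $\ell$, for $i=1,2$;
\item $A_1,A_2$ lie in one closed ray of $\ell$ from $p$, and $B_1,B_2$
lie in the other.
\end{itemize}

\begin{lemma}
\label{double}
A limit band with a double pass has $\lambda\ge 4\sqrt 3$. If equality
holds then the band is a cylinder, and the four bends have length $1$ and
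end at $p$. They cut the band into four $\sqrt 3\times 1$ rectangles, each
with a diagonal that maps isometrically onto the segment of $\ell$ of
length $2$ centered at $p$.
\end{lemma}

\startproof
On each of the four bends, mark the end farther from $p$. Consider two
consecutive bends, of lengths $L$ and $L'$. Their marked points are at
least $L+L'\ge 2$ apart. Let $d$ be the horizontal displacement in the
strip from the first marked point to the second.

If the two points lie on the same edge of the strip then $d\ge 2$.
Otherwise $d^2\ge (L+L')^2-1$. Prebends do not cross, so
$d\ge-\sqrt{L^2-1}$. This rules out the negative root, and so
$d\ge\sqrt 3$. The four displacements add up to $\lambda$. Equality forces
all four bends to have length $1$ and to end at $p$, and it forces the
marked points to alternate between the edges.
\endproof

\subsection{Staircases}

A plane {\it crosses} a stretch if it meets every bend of the stretch
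transversely at an interior point. The intersection is then a planar arc.
A {\it staircase} is a closed curve, going once around the band, that
consists of finitely many such arcs joined by segments of bends. We call
these segments {\it risers}. On a paper band, a staircase is isotopic to
the midline.

A staircase on the limit band determines one on $\Omega_n$ for large $n$,
and we are free to move its planes slightly. Say that two risers
{\it overlap} if they share a segment in the limit.

\begin{lemma}
\label{stair}
Fix a staircase on the limit band. Then the knot type of $\Omega_n$ is
obtained from a polygon with a bounded number of edges by inserting a
bounded number of pure braids. Each braid is inserted in a set of mutually
overlapping risers, next to a point where they meet one of the planes.
\end{lemma}

\startproof
Move the planes so that no plane contains a riser, no riser meets two
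planes at one point, and risers in different lines never meet on a plane.
Using finitely many segments, cut the relevant part of each plane into
convex polygons, called {\it faces}. We include the segments where two
planes meet. We arrange that the points where the limiting risers meet the
planes lie in the interiors of distinct faces.

Translate this whole structure by a small random vector. The expected
number of points where $\Omega_n$ meets the segments is at most a constant
times the area of $\Omega_n$. So, for each $n$, we can choose the
translation to make this number bounded.

In a face $F$, the staircase of $\Omega_n$ now consists of a bounded
number of disjoint arcs. They end on $\partial F$ or at the
{\it punctures} where risers meet $F$. There are finitely many such
pictures up to homeomorphism. Hence some homeomorphism of $F$, fixing
$\partial F$ and the punctures, makes the arcs polygonal with a bounded
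number of edges.

This homeomorphism is isotopic to the identity relative to $\partial F$.
Perform the isotopy in a thin neighborhood of $F$. The punctures trace out
a pure braid, which gets inserted in the risers on each side of $F$. The
risers on a given side of $F$ overlap each other.
\endproof

\subsection{Choosing a Staircase}

Theorem \ref{three} follows from Lemma \ref{double} and the next result.

\begin{lemma}
If the limit band has no double pass then the genus of $\Omega_n$ is
bounded.
\end{lemma}

\startproof
Choose $\epsilon>0$ so that every stretch of length at most $3\epsilon$ is
crossed by a plane. A {\it slide} is a maximal stretch contained in a
line, provided it has length at least $\epsilon$ or is the whole band.
There are finitely many slides.

For each line $\ell$ containing a slide, take a family of planes
perpendicular to $\ell$ with spacing $\eta<1/3$. Along each slide in
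$\ell$, choose a staircase whose risers join adjacent planes of the
family, using as few risers as possible. We put no condition on its ends.

Consider a riser going up from a plane $\Pi$ to the next plane $\Pi'$.
Take the maximal stretch of the slide, just before the riser, on which the
staircase is at or below $\Pi$. Some bend $A$ of this stretch lies weakly
below $\Pi'$. Otherwise we could lift this part of the staircase to $\Pi'$
and save a riser. Likewise, the maximal stretch just after the riser on
which the staircase is at or above $\Pi'$ has a bend $B$ lying weakly
above $\Pi$.

Thus two risers going up from $\Pi$ to $\Pi'$ give a double pass, up to an
error of $\eta$. If this happened for arbitrarily small $\eta$, we would
get a true double pass by compactness. The same goes for risers going
down. So we can fix $\eta$ such that, between adjacent planes, $\ell$
carries at most one riser in each direction.

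Away from the slides, every stretch of length $\epsilon$ has bends in
infinitely many lines. So does every stretch abutting a slide. We can
therefore enlarge the slides very slightly, and cut the rest of the band
into stretches of length at most $3\epsilon$, so that the cutting bends
lie in distinct lines, none of which contains a slide. Crossing each short
stretch with a plane completes the staircase.

Every nontrivial braid in Lemma \ref{stair} now has two strands, running
in opposite directions. Inserting it amounts to twisting along a small
circle having linking number $0$ with the knot. The polygon and the
circles form one of finitely many links. For each such link, choose a
Seifert surface for the polygon which misses the circles. Twisting carries
it to a Seifert surface of the same genus.
\endproof

\section{Crossings}

We use the following facts about a two-bridge knot.
\begin{itemize}
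\item It is prime. Its two-bridge diagram is unique up to isotopy of the
arcs, homeomorphisms of the four-punctured sphere, and exchange of top and
bottom [{\bf Sch}].
\item Seifert's algorithm, applied to its alternating diagram, gives a
surface of least genus [{\bf C}]. So a parallel region with $q$ crossings
forces genus at least $(q-1)/2$.
\end{itemize}

Suppose that Theorem \ref{one} is false. Then there are bands $\Omega_n$
with $\lambda_n\le 4\sqrt 3$ whose types $K_n$ have parallel regions with
$q_n\to\infty$ crossings. By \S 2, we may assume that they converge to a
limit band realizing equality in Lemma \ref{double}. We keep this sequence
through \S 4. We take $n$ large and pass to subsequences without comment.

\subsection{The Shape of the Limit}

Use coordinates $(w,z)\in\C\times\R$, and call $z$ the {\it height}. We
arrange that the four diagonals map onto the segment of the $z$-axis from
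$X=(0,-1)$ to $Y=(0,1)$. Let $O$ be the origin. We call the four bends of
the double pass {\it tips}. The two {\it bottom tips} have $x=X$ and
$y=O$. The two {\it top tips} have $x=O$ and $y=Y$. One of the four
rectangles is {\it straight} if it maps into the axis. The double pass
gives two opposite straight rectangles.

\begin{lemma}
\label{shape}
The limit band has the following properties.
\begin{enumerate}
\item On each bend, $x$ has height at most $0$ and $y$ has height at least
$0$. Only the top tips have $x=O$, and only the bottom tips have $y=O$.
\item Moving away from a bottom tip until $|t|=1/2$, the bends have $x=X$
and make an angle at most $|t|$ with the axis. The same holds at a top
tip, with $y=Y$. In a straight rectangle every bend has $x=X$ or $y=Y$.
\item A rectangle which is not straight has bends $N^+$ and $N^-$,
possibly equal, which miss $O$ and satisfy the following. From the top tip
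to $N^+$ the point $y$ has positive height. From $N^-$ to the bottom tip
the point $x$ has negative height. The stretch from $N^+$ to $N^-$ is
crossed by a plane missing $O$. We may choose $N^\pm$ to avoid lying in
any given finite set of lines.
\end{enumerate}
\end{lemma}

\startproof
Go through a rectangle from its top tip to its bottom tip. Each prebend
meets the diagonal. First come the bends with $y=Y$, then those (if any)
that cross the diagonal in its interior, and then those with $x=X$.

If $y=Y$ then $\|x-Y\|^2=1+t^2$ and $\|x\|\le|t|$. Hence $x$ has height
$(\|x\|^2-t^2)/2\le 0$, we have $x=O$ only when $t=0$, and the angle with
the axis is at most $|t|$. The case $x=X$ is symmetric.

Suppose a prebend crosses the diagonal. The limit map is $1$-Lipschitz and
is isometric on both segments, so it is an isometry on their union. In
particular the bend is not in the axis. Let $\alpha$ be the distance in
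the strip from the $x$-end to the corner that maps to $X$. Then $x$ has
height $\alpha\sqrt 3/2-1$ and lies $\alpha/2$ from the axis. The
condition $\|x\|\le\sqrt 3-\alpha$ reduces to $\alpha\le 2/\sqrt 3$. So
the $x$-end is at least $1/\sqrt 3$ from the top tip, and $x$ has height
at most $0$, with equality only if $\alpha=2/\sqrt 3$. The same statements
hold for $y$, in terms of the distance $\alpha'$ to the corner that maps
to $Y$. This proves (1) and (2).

For (3), let $U$ be the last bend with $x$ at height $0$, and let $W$ be
the first bend with $y$ at height $0$. Suppose that $W$ comes no later
than $U$. Then both cross the diagonal. Since $\alpha$ decreases and
$\alpha'$ increases, both have $\alpha=\alpha'=2/\sqrt 3$. So $U=W$, and
this bend is horizontal and contains $O$. Nearby bends cross the axis at
other points. We take $N^+$ just before $U$ and $N^-$ just after it.

Now suppose that $U$ comes before $W$. They meet the axis at different
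points. If the stretch between them lay in one line, that line would be
the axis. Then $U$ and $W$ would be the tips and the rectangle would be
straight. So the bends of this stretch lie in infinitely many lines, at
most two of which contain $O$. We take $N^+=N^-$ in one of the others.
\endproof

\subsection{The Box}

We now name some pieces of the limit band, and use the same names for the
corresponding pieces of $\Omega_n$.

A {\it cap} is the stretch around a tip on which $|t|\le 1/25$. Its
{\it pivot edge} is the boundary arc that shrinks to $X$ or $Y$ in the
limit. A {\it strand} is the part of a straight rectangle between its two
caps. The two end bends of a strand are its {\it posts}. There are
$k\in\{2,3,4\}$ strands. The two from the double pass are {\it up}
strands, and any others are {\it down} strands. Two strands of the same
kind are {\it parallel}.

The {\it slab} is the set $|z|\le h$. The {\it box} is the part of the
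slab lying over a square of side $2\delta$ centered at $0\in\C$. Choose
$\delta$ and $h$ small enough that the box misses the bends $N^\pm$ and
the planes from Lemma \ref{shape}. We also take $h$ so small that
\begin{itemize}
\item every bend of a strand passes through the whole slab;
\item every bend between a top tip and an adjacent post or $N^+$ reaches
above height $2h$, and moves horizontally by less than $\delta/10$ within
the slab;
\item the corresponding statement holds at the bottom tips.
\end{itemize}
A slight translation of the box, as in Lemma \ref{stair}, is harmless.

A {\it top arc} of $\Omega_n$ is a stretch that extends in both directions
from a top tip. In a straight rectangle it stops at the post. In any other
rectangle it stops as soon as its slice at height $h$ reaches the rim of
the box, and we call this a {\it free end}. We define the two {\it bottom
arcs} in the same way, using height $-h$.

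\begin{lemma}
\label{fibers}
The slab is foliated by polygonal paths, called fibers, running from
bottom to top. Each post meets the slab in a fiber. Each fiber has at most
$57$ edges, and these become uniformly vertical as $n\to\infty$.
\end{lemma}

\startproof
View the posts as at most $8$ distinct points of $\C$, moving with
constant velocities as $z$ increases. A generic real linear function on
$\C$ separates these points except at $28$ or fewer heights. Near each
such height, some other linear function separates them. So we can cut
$[-h,h]$ into at most $57$ intervals, on each of which some linear
function $u$ separates the posts.

On such an interval, suppose that the value of $u$ at a point is a convex
combination of its values at two adjacent posts. Give the point the same
combination of their velocities. Give a point beyond an extreme post the
velocity of that post. The coefficients are constant along the resulting
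motion, so each point moves in a straight line. The velocities of the
posts tend to $0$.
\endproof

\subsection{Many Crossings}

Fix a bottom arc and a top arc. A {\it crossing} is a pair of bends
$(A,B)$, one from each, such that $y(A)$ lies below $x(B)$ on a common
fiber. Two crossings determine a {\it loop} in the slab. It runs within
the bottom arc, up one fiber, back within the top arc, and down the other
fiber. It has a well-defined winding number around each post.

\begin{lemma}
\label{many}
For each bottom arc and top arc there are two parallel strands and a set
of $M_n\to\infty$ crossings with the following properties. The loop
determined by any two of the crossings is homotopic, in the slab minus the
posts, to a loop missing all the strands. Its winding number around each
post of the two parallel strands is at least $M_n$ in absolute value.
\end{lemma}

\startproof
Let $\pi$ be the projection of the slab to $\C$ along the fibers. The
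posts become $2k$ punctures. The slice of a strand at any height becomes a
{\it bar} joining two punctures, and the bars move by an isotopy as the
height varies. The slices of the bottom arcs at height $-h$ are disjoint
from each other and, except at their ends, from the bars at that height.
The same holds for the top arcs at height $h$. After an isotopy fixing the
punctures, the two sets of bars agree. Shrinking the bars to points, we
get a diagram of the part of $K_n$ in the box. When $k=4$ we regard it as
a diagram on the sphere.

Call an intersection point of two arcs {\it essential} if the
corresponding lifts to the universal cover have nonzero algebraic
intersection number.

\medskip
\noindent{\bf Step 1.} We claim that there is a simple closed curve $c$,
separating the up strands from the down strands and from the rim (if there
are free ends), with the following property. After an isotopy, each bottom
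arc meets each top arc in a sequence of essential points, whose length
tends to $\infty$, and consecutive points cut off loops homotopic to $c$.

Suppose $k=4$. Then we have a two-bridge diagram of $K_n$, so it is the
standard one. Let $c$ surround the given twist region. It separates the up
strands from the down strands because the region is parallel. Write the
four-punctured sphere as the quotient of $\R^2-\Z^2$ by the half-turns
about lattice points, with $c$ vertical. The bottom arcs have one slope
and the top arcs have another. These slopes differ by at least $q_n$,
because the continued fraction is positive. The strip between adjacent
vertical lattice lines covers an annulus with core $c$. Each bottom arc
meets each top arc at least $q_n/2-1$ times in this annulus, in the
required way.

Suppose $k=3$. Complete the curve in the box to a staircase as follows.
From the two free ends, go along their bends to heights $\pm 2h$. Follow
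these planes to $N^\pm$, and join up using the plane from Lemma
\ref{shape}. The new part lies outside the box. Hence $K_n$ is the
connected sum of two knots. The first is the two-bridge knot given by our
diagram, with the rim as a fourth puncture. The second is the outer part,
closed up by a segment in the box. None of its straight pieces overlap, so
the proof of Lemma \ref{stair} shows that it has bounded genus. Since
$K_n$ is prime and its genus tends to $\infty$, the first summand is
$K_n$. Now we argue as for $k=4$.

Suppose $k=2$. Use the staircase that follows the planes $z=\pm h$ all the
way to the bends $N^\pm$, and that crosses the slab along one post of each
strand. Choose the bends $N^\pm$ in distinct lines, and take the top and
bottom of the box to be faces. Only the two posts overlap. By Lemma
\ref{stair}, $K_n$ arises from a polygon with a bounded number of edges by
inserting $m_n$ full twists in them. So $|m_n|\to\infty$. These twists
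come from the homeomorphisms that straighten the arcs in the top and
bottom of the box. Hence the top arcs make $m_n+O(1)$ turns around the two
strands, relative to the bottom arcs. We take $c$ parallel to the rim.

\medskip
\noindent{\bf Step 2.} We realize these intersection points by crossings.
Let $\Sigma$ be $\C$ minus the $2k$ punctures, and identify its universal
cover with $\R^2$. Fix lifts $\widetilde\pi$ of $\pi$ on our bottom arc
and our top arc. Write $A(z)$ for the point of a bend $A$ at height $z$.
For a deck transformation $g$, consider
\begin{equation}
\label{diff}
\widetilde\pi(A(z))-g\,\widetilde\pi(B(z')).
\end{equation}
When $(z,z')=(-h,h)$, this is a map on the rectangle of pairs $(A,B)$, and
its degree is the algebraic intersection number of the lifted arcs. Each
point from Step 1 gives an element $g$ of nonzero degree that is
represented by a loop missing the bars. When $k=4$, a class on the sphere
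splits into several classes in the plane. Their intersection numbers add,
so we can choose one that is nonzero.

Let $z_A$ be the top height of $A$ within the slab, let $z_B$ be the
bottom height of $B$ within the slab, and let $m$ be their average. Deform
$(z,z')$ linearly from $(-h,h)$ to
$$(\min(z_A,m),\ \max(z_B,m)).$$
No zeros of \eqref{diff} occur near a side of the rectangle that
corresponds to a post, because the post is a fiber and misses the other
arc. A zero on a side that corresponds to a free end lies at distance at
least $\delta/2$ from the axis. The slices of our arcs have bounded
length. So they make a bounded number of excursions to this distance, and
turn through a bounded angle around the posts during each one. Thus free
ends affect only a bounded number of winding numbers, and so only a
bounded number of our elements $g$. Discard these.

For each remaining $g$, the deformed map has a zero. If $z_A\ge z_B$ then
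$z=z'$, and a zero would be a common point of $A$ and $B$. This is
impossible. So $z_A<z_B$, and the zero is a crossing.

\medskip
\noindent{\bf Step 3.} The loop determined by the $i$th and $j$th
crossings is homotopic to a loop missing the strands, and in the diagram
it represents $c^{\pm(i-j)}$. So it has a common winding number
$w_{\rm up}$ around the posts of the up strands and a common winding
number $w_{\rm down}$ around the others, and
$w_{\rm up}-w_{\rm down}=\pm(i-j)$. Here $w_{\rm down}=0$ unless $k=4$.
As $i$ varies with $j$ fixed, one of these two winding numbers takes an
unbounded number of values. We keep a set of crossings whose values are
far apart.
\endproof

\section{Proof of Theorem \ref{one}}

\subsection{The Length Estimate}

There are four ways to pair a bottom arc with a top arc, one for each
rectangle. Apply Lemma \ref{many} to each pair. Call a strand {\it wound}
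if it is one of the two parallel strands obtained for some pair. Either
two or four strands are wound.

Fix a pair. Using the Erd\H{o}s--Szekeres theorem and the bounded length
of the band, we can select crossings
$$(A_1,B_1),\ \dots,\ (A_N,B_N), \hskip 30pt N\to\infty,$$
which occur in monotone order along both arcs and span stretches whose
lengths tend to $0$. By Lemma \ref{shape}, the heights of $y(A_i)$ and
$x(B_i)$ tend to $0$. So we can draw the loops along the $y$-edge of the
bottom arc and the $x$-edge of the top arc, and their lengths tend to $0$.
The loops wind around posts, so they converge to $O$. By Lemma \ref{shape}
again, the $A_i$ and $B_i$ converge to the tips. In particular they lie in
the caps.

Let $\ell$ be the line containing one post of a wound strand. We define
three quantities.
\begin{itemize}
\item $\xi$ is the greatest distance from $\ell$ to a point on a post of a
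wound strand. It is positive because the posts are disjoint.
\item $a$ is the total length of the four pivot edges.
\item For each pair, $H$ is the greatest displacement in the upward
direction of $\ell$ from a point of the bottom pivot edge to a point of
the top one.
\end{itemize}
As $n\to\infty$ we have $\xi\to 0$, $a\to 0$ and $H\to 2$. Every cap is
adjacent to a wound strand, so the pivot edges lie within $\xi+a$ of
$\ell$.

\begin{lemma}
\label{cost}
We have $\lambda_n\ge a/2+\sum\sqrt{H^2-1}$, summed over the four pairs.
\end{lemma}

\startproof
The unit tangent to a pivot edge has component at most $|t|$ along the
bend which ends there. By Lemma \ref{shape}, that bend makes an angle at
most $1/25+o(1)$ with $\ell$. So the tangent has component less than
$1/10$ along $\ell$. Hence any point of a bottom pivot edge is at least
$H-a/10$ from any point of a top one.

The horizontal gap in the strip between these two edges is close to
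$\sqrt 3$, and so it is at least $\sqrt{(H-a/10)^2-1}$. The four gaps and
the four pivot edges add up to $\lambda_n$. Finally, the derivative of
$\sqrt{H^2-1}$ is less than $1.2$ near $H=2$.
\endproof

\subsection{The Loops Are Short}

Write $|L|$ for the length of the orthogonal projection of a path $L$ to a
plane perpendicular to $\ell$. Let $L_{ij}$ be the loop determined by the
$i$th and $j$th crossings of our pair.

\begin{lemma}
\label{short}
Suppose that $\xi+a\le D\le 1/2$ and $H\le 2+D^2$. Then
$$|L_{2,N-1}|\le 19D, \hskip 30pt H\ge 2-288D^2.$$
Moreover, the fibers joining the two bends at crossings $2,\dots,N-1$ have
length $O(D^2)$.
\end{lemma}

\startproof
Consider one crossing $(A,B)$. Let $t$ and $s$ be the slopes of $A$ and
$B$. Let $\rho$ be the distance from $y(A)$ to $\ell$, and let
$R=\rho+\xi+a$. The piece of fiber from $y(A)$ to $x(B)$ advances some
distance $\gamma>0$ along $\ell$. By Lemma \ref{fibers}, its projected
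length $f$ is at most $\gamma/100$.

The projections of $A$ and $B$ have lengths at most $R$ and $R+f$. Going
from $x(A)$ to $y(A)$ to $x(B)$ to $y(B)$, we find that
$$H\ \ge\ \sqrt{1+t^2-R^2}+\gamma+\sqrt{1+s^2-(R+f)^2}.$$
All of $t,s,R,\gamma$ tend to $0$. So we may drop $f$ at the cost of
halving $\gamma$. Also
$$\sqrt{1+t^2-R^2}\ \ge\ 1+R(|t|-R)+(|t|-R)^2/4,$$
and likewise for $s$. Setting $\sigma=|t|+|s|-2R$, we get
\begin{equation}
\label{clear}
H-2\ \ge\ \gamma/2+R\sigma+\sigma^2/8.
\end{equation}
If $\sigma\ge 0$ then \eqref{clear} gives $\sigma\le 3D$ and
$\gamma\le 2D^2$. If $\sigma<0$ then it gives
$\gamma\le 2D^2+2R|\sigma|$. In both cases $\sigma+\gamma\le 4D$, and
\begin{equation}
\label{radial}
|t|+|s|+\gamma\le 2\rho+6D, \hskip 30pt \gamma\le 2D^2+4R^2.
\end{equation}

Each loop winds around a post lying within $\xi$ of $\ell$. So the convex
hull of its projection comes within $\xi$ of the projection of $\ell$.
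Hence, for any crossing on the loop $L$,
\begin{equation}
\label{wind}
|L|\ \ge\ 2(\rho-\xi).
\end{equation}

Along any stretch, the lengths of the two edges differ by the change in
slope. So the $y$-edge from $A_1$ to $A_N$ and the $x$-edge from $B_1$ to
$B_N$ have total length at most $|t_1|+|t_N|+|s_1|+|s_N|+a$. The loops
$L_{1,2}$, $L_{2,N-1}$ and $L_{N-1,N}$ divide up these edges. Applying
\eqref{radial} at the first and last crossings, we get
$$|L_{1,2}|+|L_{2,N-1}|+|L_{N-1,N}|\ \le\
2\rho_1+2\rho_N+13D+2f_2+2f_{N-1}.$$
By \eqref{wind}, the first and last loops use up $2\rho_1+2\rho_N-4\xi$ of
this. Therefore
$$|L_{2,N-1}|\le 17D+2f_2+2f_{N-1}.$$
By \eqref{radial} and \eqref{wind}, each of $f_2$ and $f_{N-1}$ is at most
$(|L_{2,N-1}|+8D)/100$. This gives $|L_{2,N-1}|\le 19D$.

Now \eqref{wind} shows that $R\le 12D$ at crossings $2,\dots,N-1$. At
these crossings \eqref{radial} gives $\gamma=O(D^2)$, and \eqref{clear}
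gives $H-2\ge-2R^2\ge-288D^2$.
\endproof

Taking $D=\xi+a$ in Lemma \ref{short}, we see that every pair has
$H\ge 2-288(\xi+a)^2$. Combine this with Lemma \ref{cost} and the
assumption $\lambda_n\le 4\sqrt 3$. Since $a\to 0$, we get
$$a=O(\xi^2), \hskip 30pt H\le 2+O(\xi^2)$$
for all four pairs. So Lemma \ref{short} applies to all four pairs with
$D=O(\xi)$. The edges of $L_{2,N-1}$ are shared among $N-3$ consecutive
loops, and $N\to\infty$. We conclude that each pair has a loop $L$, which
we call its {\it small loop}, with
\begin{equation}
\label{tiny}
|L|=o(\xi).
\end{equation}

\subsection{The Endgame}

Apply the affine map that preserves heights, takes $\ell$ to the $z$-axis,
and dilates each horizontal plane by $1/\xi$. Then pass to a limit. The
posts of the wound strands converge to segments. One of these lies in the
axis, and one reaches distance $1$ from the axis. We will get a
contradiction by showing that they all lie in a single line.

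Since $a=O(\xi^2)$, the pivot edges converge to points $X_1,X_2$ at height
$-1$ and $Y_1,Y_2$ at height $1$. By \eqref{tiny}, each small loop $L$
converges to a point $P$ at height $0$. Every post around which $L$ winds
contains $P$ in the limit.

The loop $L$ consists of a piece of $y$-edge, a piece of $x$-edge, and two
pieces of fiber. Slide the first piece along its bends down to height
$-h$, and call the result $Q^-$. Slide the second up to height $h$, and
call the result $Q^+$. In the slab minus the posts, $L$ is then homotopic
to a loop $L'$ made of $Q^-$, $Q^+$ and at most $118$ straight segments.
If $L$ belongs to the pair with pivots $X_i$ and $Y_j$, then $Q^-$
converges to a point of the segment $X_iP$, and $Q^+$ converges to a point
of the segment $PY_j$.

\begin{lemma}
\label{straight}
In the limit, both posts of a wound strand lie in the line joining the two
pivots adjacent to that strand.
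\end{lemma}

\startproof
Take a small loop $L$ that winds $m$ times around the strand, where
$|m|\to\infty$. Both posts contain $P$ in the limit, and each contains one
of the two pivots. So it suffices to show that in the limit they also meet
at height $-h$ or $h$. Suppose not.

Let $w_0(z)$ and $w_1(z)$ be the positions of the two posts, and define
$$G(w,z)=\frac{w-w_0(z)}{w_1(z)-w_0(z)}.$$
This maps the slab minus the two posts to $\C-\{0,1\}$. The diameters of
$G(Q^-)$ and $G(Q^+)$ tend to $0$. So some vertical line separating $0$
from $1$ misses both sets. The image of a straight segment under $G$ is an
arc of a circle or line. Hence, for a generic choice of the vertical line,
$G(L')$ meets it at most $236$ times.

On the other hand, $L'$ is homotopic to a loop missing the strand. The
strand joins the two posts at every height. So $G(L')$ is homotopic to the
$m$th power of a simple loop surrounding both $0$ and $1$. It must
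therefore meet our line at least $2|m|$ times. This is a contradiction.
\endproof

Suppose that all four strands are wound. Label the pivots so that the up
strands lie in the lines $X_1Y_1$ and $X_2Y_2$, and the down strands lie
in $X_2Y_1$ and $X_1Y_2$. Two parallel strands meet at height $0$, at the
limit of a small loop. Hence
$$X_1+Y_1=X_2+Y_2, \hskip 30pt X_2+Y_1=X_1+Y_2.$$
So $X_1=X_2$ and $Y_1=Y_2$, and all the posts lie in one line.

Suppose that only two strands, $S$ and $S'$, are wound. Then all four
small loops wind around both. Take the small loop of the pair adjacent to
$S$. By Lemma \ref{straight}, the line of $S$ contains $P$ and both pivots
of this pair. So it contains the limits of $Q^-$ and $Q^+$.

Let $C$ be a post of $S'$. The winding number of $L'$ around $C$ tends to
infinity in absolute value, and each straight segment turns through an
angle less than $\pi$ around $C$. So one of $Q^\pm$ turns through more
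than $2\pi$ around $C$, and its convex hull meets $C$. In the limit, then,
$C$ meets the line of $S$ at height $h$ or $-h$. It also meets this line
at $P$. By Lemma \ref{straight}, both posts of $S'$ lie in the line of
$S$.

In both cases we have the promised contradiction. This proves Theorem
\ref{one}.

\section{Proof of Theorem \ref{two}}

\subsection{The Construction}

Take a rectangle of width $1$ and length slightly more than $\sqrt 3$, so
that its diagonal $XY$ is longer than $2$. Stand it in a vertical plane,
with this diagonal vertical. The diagonal cuts it into two triangles.
Divide each into $2m$ thin triangles by creases at equal angles. The
creases radiate from $X$ in the triangle whose short side contains $X$,
and from $Y$ in the other.

Fold along the creases like an accordion, stacking the faces in the order
in which they occur along the strip. The two short sides land on the
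diagonal, as its lowest and highest unit segments. These segments are
disjoint. For large $m$, the whole object fits in a thin vertical column.
We call it an {\it elevator}. Its midline moves monotonically through the
layers, and so is unknotted in the column.

Draw a two-bridge diagram of $K$ in a horizontal plane, and stand parallel
elevators at its four punctures. Join their lower ends by upright strips
of width $1$ that follow the two bottom arcs. Join their upper ends by
upright strips that follow the two top arcs. The lower and upper strips
occupy disjoint ranges of height, so they do not meet. We get a cylinder
whose midline has type $K$.

We can draw the arcs using segments parallel to the planes of the
elevators, joined by U-turns. Compressing the diagram in the perpendicular
direction then gives a flat folding whose layers lie in parallel planes.
By shrinking the diagram and taking $m$ large, we make the total length of
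the four connecting strips as small as we like. So the aspect ratio is as
close to $4\sqrt 3$ as we like.

We smooth this folding as in [{\bf HW}], [{\bf H}] and [{\bf MS}, \S 4].
Creases meet only on the boundary, so first shave off a thin margin. Then
separate the layers slightly, and replace each crease by the product of a
segment with a small smooth U-shaped curve. Each replacement inserts a
thin parallelogram into the strip. The result is a smooth flat annulus
whose holonomy is a translation close to the original one. It contains a
cylinder with geodesic boundary and nearly the original dimensions.
Rescaling this cylinder to have width $1$ proves Theorem \ref{two}.

\subsection{Proof of Corollary \ref{cor}}

The statement about $T(2,q)$ is immediate from Theorems \ref{one} and
\ref{two}.

Fix an odd $q\ge q_0$, and suppose that the continued fraction of $K$ has
three consecutive entries equal to $q$. The slopes of the curves around
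these three twist regions are given by integer vectors $v$, $v'$ and
$v+qv'$, where $v,v'$ is a basis of $\Z^2$. These represent the three
nonzero classes mod $2$. So the three curves split the four punctures into
pairs in the three possible ways. One of them separates the up strands
from the down strands, and its twist region is parallel. Hence
$\lambda(K)=4\sqrt 3$.

A two-bridge knot with $N$ crossings is given by a sequence of positive
integers with sum $N$. Only $o(2^N)$ such sequences avoid the block
$q,q,q$. On the other hand, the number of two-bridge knots with $N$
crossings is at least a positive constant times $2^N$ [{\bf ES}]. This
completes the proof.

\section{References}

\noindent
[{\bf C}] R. Crowell, {\it Genus of alternating link types}, Annals of
Mathematics {\bf 69} (1959)
\vskip 9pt
\noindent
[{\bf D}] E. Denne, {\it Folded ribbon knots in the plane},
arXiv:1807.00691
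\vskip 9pt
\noindent
[{\bf DP}] E. Denne and T. Patterson, {\it Bounded ribbonlength for knot
families and multi-twist M\"obius bands}, arXiv:2509.18370
\vskip 9pt
\noindent
[{\bf ES}] C. Ernst and D. W. Sumners, {\it The growth of the number of
prime knots}, Math. Proc. Cambridge Philos. Soc. {\bf 102} (1987)
\vskip 9pt
\noindent
[{\bf H}] A. Hennessey, {\it Constructing many-twist M\"obius bands with
small aspect ratios}, Comptes Rendus Math\'ematique {\bf 362},
pp 1837--1845 (2024)
\vskip 9pt
\noindent
[{\bf HW}] B. Halpern and C. Weaver, {\it Inverting a cylinder through
isometric immersions and isometric embeddings}, Trans. Amer. Math. Soc.
{\bf 230}, pp 41--70 (1977)
\vskip 9pt
\noindent
[{\bf K}] L. H. Kauffman, {\it Minimal flat knotted ribbons},
arXiv:math/0403028
\vskip 9pt
\noindent
[{\bf MS}] N. Montgomery and R. E. Schwartz, {\it The optimal twisted
paper cylinder}, arXiv:2309.14033
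\vskip 9pt
\noindent
[{\bf S}] R. E. Schwartz, {\it The optimal paper Moebius band}, Annals of
Mathematics {\bf 201}, pp 291--305 (2025)
\vskip 9pt
\noindent
[{\bf Sch}] H. Schubert, {\it Knoten mit zwei Br\"ucken}, Math. Z.
{\bf 65} (1956)
\vskip 9pt
\noindent
[{\bf Y}] H. Yoo, {\it New upper bounds on the ribbonlength of alternating
links with bipartite dual graphs}, arXiv:2601.10278

\end{document}
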